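\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Cylindrical tangent cones by inversion]{Special Lagrangians with Cylindrical Tangent Cones by Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ye's theorem that an exact smoothing $L$ of a special Lagrangian cone $C\subset\C^n$, $n\geq3$, gives rise to a special Lagrangian in $\C^{n+1}$ with an isolated singularity and tangent cone $C\times\R$. The Kor\'anyi inversion turns the problem into a scalar equation near infinity on the product $L\times\R$, so no gluing is needed. The linearized equation is solved by integration by parts and the mean value inequality.
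\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangian submanifolds minimize volume, and the basic invariant of one of their singular points is a tangent cone. A cylindrical cone $C\times\R$ is singular along a whole line, and one may ask whether a submanifold with this tangent cone must also have a curve of singular points.

Sometimes it must. Collins and Li \cite{CL} proved uniqueness of certain cylindrical tangent cones of special Lagrangians. Ye \cite{Ye2} then showed that the singular axis persists among exact special Lagrangians when $C$ is stable, non-planar and has connected link. Non-product minimal submanifolds with a curve of cylindrical singularities were constructed by Mazzeo and Parker \cite{MP}.

In general it need not. Joyce \cite{Joyce} found $U(1)$-invariant counterexamples in $\C^3$. Sz\'ekelyhidi \cite{Sz2} constructed minimal hypersurfaces with an isolated singularity and a cylindrical tangent cone, using the gluing method of \cite{Sz1}. Ye \cite{Ye1} carried this method over to special Lagrangians. The purpose of this paper is to reprove the theorem of \cite{Ye1} by a simpler route.

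\subsection{Main result}

Let $C\subset\C^n$, $n\geq3$, be a special Lagrangian cone whose link is a smooth compact submanifold of the unit sphere.

\begin{theorem}[Ye \cite{Ye1}]\label{thm:main}
Let $L\subset\C^n$ be a smooth, connected, exact special Lagrangian submanifold asymptotic to $C$ with rate $\mu<0$. Then there is a closed subset $Y\ni0$ of a ball $B_{\rho_0}\subset\C^{n+1}$ such that $Y\setminus\{0\}$ is a smooth, embedded, connected special Lagrangian submanifold, and $Y$ has the unique tangent cone $C\times\R$ at $0$, with multiplicity one.
\end{theorem}

The theorem applies, for instance, when $L$ is a Lawlor neck \cite{Lawlor} and $C$ is a pair of transverse planes.

\begin{remark}
The statement in \cite{Ye1} also assumes $0\notin L$, which we do not need. The construction there has an integer parameter $a\geq2$, and the neck at height $u$ has size $|u|^a$. The theorem asks for one example, and ours is the counterpart of $a=2$.
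\end{remark}

\subsection{Overview of the construction}

In \cite{Ye1}, a family of necks $|u|^aL$ is made Lagrangian and glued to a harmonic graph over $C\times\R$. The result is perturbed in doubly weighted spaces. The Laplacian is inverted, following \cite{Sz1,Sz2}, by solving model problems on $C\times\R$ and $L\times\R$, avoiding indicial roots, and patching. We replace these steps by two observations.

\subsubsection{Inversion}
The image of $L\times\R$ under $z\mapsto z/|z|^2$ already has the desired shape: it is smooth away from $0$, where its tangent cone is $C\times\R$. It is not Lagrangian. However, if an exact Lagrangian in $\C^m$ has Liouville potential $b$, then its image under
\[
z\longmapsto \frac{z}{|z|^2+4ib}
\]
is Lagrangian, and the Lagrangian angle changes by $\pi-(m+2)\arg(|z|^2+4ib)$. It therefore suffices to perturb the smooth product $L\times\R$ near infinity until its angle equals $(m+2)\arg(|z|^2+4ib)$.

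This map is the inversion of the Heisenberg group \cite{Kor}, applied to the Legendrian lift. We have not found the rule for the angle in the literature, but it is elementary and may be known.

\subsubsection{Perturbation}
The approximate solution of the new equation is one explicit function. It is built from the Liouville potential and a harmonic quartic, two ingredients taken from \cite{Ye1}. The linearization is essentially conjugate to the Laplacian of $L\times\R$. Since all errors decay at a definite rate, we can use a right inverse that loses a small power of $|z|$. Such an inverse requires no spectral information. We obtain it from a Carleman estimate by the classical duality argument (see \cite[Chapter VIII]{Hor}), and prove the estimate with Rellich's multiplier.

Section \ref{sec:prelim} derives the equation. Section \ref{sec:pert} solves it, given an approximate solution and a right inverse. Section \ref{sec:constr} supplies both and proves Theorem \ref{thm:main}. Apart from interior elliptic regularity \cite{GT}, the only result we quote is the mean value inequality \eqref{eq:mvi}.

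\subsection{Notations}
\begin{itemize}
\item We put $m=n+1$. On $\C^m$, $\la\cdot,\cdot\ra$ is the Euclidean inner product, $J$ is multiplication by $i$, $D$ is the Euclidean derivative, and $\Omega=dz_1\wedge\dots\wedge dz_m$.
\item The Liouville form is $\lambda=\frac12\la Jz,dz\ra=\frac12\im(\bar z\cdot dz)$. A Lagrangian is \emph{exact} if $\lambda$ restricts to an exact form, and \emph{special} if $\im\Omega$ restricts to zero. Its \emph{angle} is the argument of $\Omega$ on an oriented tangent frame.
\item Constants implicit in $\lesssim$ depend only on $L$, the fixed exponents, a fixed cutoff and the number of derivatives involved.
\item $\chi$ is a smooth function on $\R$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

\subsection{The product $L\times\R$}

\begin{definition}
A properly embedded submanifold $L\subset\C^n$ is \emph{asymptotic to $C$ with rate $\mu$} if, outside a compact set, it is the diffeomorphic image of the exterior of a ball in $C$ under a map $\Upsilon$ with
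\[
|\nabla^j(\Upsilon(y)-y)|\lesssim|y|^{\mu-1-j}\qquad\text{for all }j\geq0.
\]
\end{definition}

The ends considered in \cite{Ye1}, which are graphs over $C$ of $dg$ with $|\nabla^jg|\lesssim|y|^{\mu-j}$, have this property. We may increase $\mu$, so we assume
\[
\mu=-4\sigma,\qquad 0<\sigma\leq\tfrac14 .
\]

Let $N=L\times\R\subset\C^n\times\C$. It is special Lagrangian, hence minimal, and $\lambda|_N=d\beta$ for a function $\beta$ on $L$. We orient $N$ so that its angle is $0$. We write $\nabla$, $\Delta=\operatorname{div}\nabla$ and $A$ for its connection, Laplacian and second fundamental form. For $p=(x,t)\in N$ put
\[
R=|p|,\qquad r=(1+|x|^2)^{1/2},\qquad p=V+p^\perp,\qquad \eta=|p^\perp|^2R^{-2},
\]
where $V$ is tangent and $p^\perp$ is normal to $N$. On $\{R\geq1\}$ we have $1\leq r\leq2R$. We write $F=\cO(W)$ if $|\nabla^jF|\lesssim r^{-j}W$ on $\{R\geq1\}$ for every $j\geq0$.

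Two facts are immediate from the definition. First, $N$ has bounded geometry at scale $r$. That is, there is $c_0\in(0,\frac18)$ such that each $N\cap B_{2c_0r(p)}(p)$, dilated by $r(p)^{-1}$, is a graph of small slope over a domain in $T_pN$, with all derivatives bounded uniformly in $p$. We put $\cB_p=N\cap B_{c_0r(p)}(p)$. Second,
\begin{equation}\label{eq:vol}
\int_{\{R\leq S\}}r^a\lesssim S^{m+a}\qquad(S\geq1,\ a>-n).
\end{equation}

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $A=\cO(r^{-1})$, $p^\perp=\cO(r^{\mu-1})$, $\nabla\beta=\cO(r^{\mu-1})$ and $\beta=\cO(1)$. In particular $\eta\lesssim R^{-2}$.
\item $\nabla V=\mathrm{Id}+B$ with $B$ symmetric, trace free and $|B|\lesssim r^{-2}$. Also $VR=(1-\eta)R$, and for $s\in\R$,
\begin{equation}\label{eq:conj}
R^{-s}\Delta(R^s\psi)=\Delta\psi+2sR^{-2}V\psi+s\bigl(m+s-2-(s-2)\eta\bigr)R^{-2}\psi .
\end{equation}
\item If $G$ is a function of $\tau=|x|^2$ and $t$, and $\Delta_0G$ is its Laplacian as a function on the flat space $\R^n\times\R$, then
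\begin{equation}\label{eq:radial}
\Delta G=\Delta_0G-4|p^\perp|^2G_{\tau\tau}.
\end{equation}
Moreover,
\begin{equation}\label{eq:barrier}
-\Delta r^{-\sigma}\geq\tfrac\sigma2\,r^{-2-\sigma}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound on $A$ restates the bounded geometry. The vector $\Upsilon(y)-d\Upsilon_y(y)$ is $\cO(r^{\mu-1})$, and its normal component is $p^\perp$. Since $JV$ is normal, $d\beta=\frac12\la Jp^\perp,\cdot\,\ra$. As $\mu<0$, integration along the images of the rays of $C$ shows that $\beta$ is bounded.

(2) We have $V=\nabla(R^2/2)$, so $B=\la p^\perp,A\ra$, which is trace free by minimality. Also $|\nabla R|^2=1-\eta$. Hence $\Delta R^s=s\bigl(m+(s-2)(1-\eta)\bigr)R^{s-2}$, and \eqref{eq:conj} is the product rule.

(3) Since $L$ is minimal, $\Delta\tau=2n$, while $|\nabla\tau|^2=4(\tau-|p^\perp|^2)$. This gives \eqref{eq:radial}. For $G=(1+\tau)^{-\sigma/2}$ it yields $\Delta r^{-\sigma}\leq-\sigma(n-2-\sigma)r^{-2-\sigma}$, and $n\geq3$.
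\end{proof}

We will use the mean value inequality on minimal submanifolds (\cite{MS}, \cite[Corollary 1.17]{CM}): if $v\geq0$ is $C^2$ and subharmonic on $N\cap B_\rho(p)$, with $p\in N$, then
\begin{equation}\label{eq:mvi}
v(p)\leq\frac1{\omega_m\rho^m}\int_{N\cap B_\rho(p)}v ,
\end{equation}
where $\omega_m$ is the volume of the unit ball of $\R^m$.

\subsection{Lagrangian graphs}

We use an explicit form of Weinstein's neighborhood \cite{Wei} that keeps track of the Liouville potential (compare \cite{CL} for graphs over cones). Let $f$ be a $C^2$ function on an open subset of $N$, with $r^{-1}|\nabla f|$ and $|\nabla^2f|$ small. By the inverse function theorem in each tangent space, there is a unique tangent vector field $\xi$ with $r^{-1}|\xi|$ small and
\begin{equation}\label{eq:xi}
\la\xi,e\ra-\tfrac12\la A(e,\xi),J\xi\ra=df(e)\qquad\text{for all }e\in TN .
\end{equation}
It is a smooth function of $(p,\nabla f(p))$, and equals $\nabla f$ to first order. With $e_1,\dots,e_m$ an oriented orthonormal frame, put
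\begin{gather}
\Psi_f=p+J\xi,\qquad b_f=\beta-f+\tfrac12\la p,\xi\ra,\label{eq:graph}\\
\theta_f=\arg\det\Bigl(\delta_{jk}-\la A(e_j,\xi),Je_k\ra+i\la\nabla_{e_j}\xi,e_k\ra\Bigr).\label{eq:theta}
\end{gather}
The matrix is close to the identity, and we take the argument close to $0$.

\begin{lemma}\label{lem:graph}
If $f$ is smooth, then $\Psi_f$ is a Lagrangian immersion with angle $\theta_f$, and $\Psi_f^*\lambda=db_f$.
\end{lemma}

\begin{proof}
For $e\in TN$,
\begin{align*}
\Psi_f^*\lambda(e)&=\tfrac12\la Jp-\xi,\,e+JD_e\xi\ra\\
&=d\beta(e)+\tfrac12D_e\la p,\xi\ra-\la\xi,e\ra+\tfrac12\la A(e,\xi),J\xi\ra=db_f(e).
\end{align*}
The frame $e_j$ is a unitary basis of $\C^m$ on which $\Omega$ equals $1$. In this basis the vectors $D_{e_j}\Psi_f=e_j+JA(e_j,\xi)+J\nabla_{e_j}\xi$ are the rows of the matrix in \eqref{eq:theta}.
\end{proof}

\subsection{The Kor\'anyi inversion}

\begin{lemma}\label{lem:inv}
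Let $\Psi$ be a Lagrangian immersion into $\C^m\setminus\{0\}$ with angle $\theta$ and $\Psi^*\lambda=db$. Put $w=|\Psi|^2+4ib$. Then $\widehat\Psi=\Psi/w$ is a Lagrangian immersion with angle
\[
\pi+\theta-(m+2)\arg w .
\]
\end{lemma}

\begin{proof}
We have $dw=2\operatorname{Re}(\bar\Psi\cdot d\Psi)+2i\im(\bar\Psi\cdot d\Psi)=2\bar\Psi\cdot d\Psi$. Therefore
\[
d\widehat\Psi=w^{-1}U\,d\Psi,\qquad\text{where } Ue=e-2w^{-1}(\bar\Psi\cdot e)\Psi .
\]
The complex linear map $U$ is the identity on the Hermitian complement of $\Psi$, and it multiplies $\Psi$ by $1-2|\Psi|^2/w=-\bar w/w$. So $U$ is unitary, and $w^{-1}U$ takes Lagrangian planes to Lagrangian planes. Its determinant is $-\bar w\,w^{-m-1}$.
\end{proof}

Consequently $\widehat\Psi_f$ is special Lagrangian if $f$ is a smooth solution of
\begin{equation}\label{eq:main}
\cM(f):=\theta_f-(m+2)\arctan\frac{4b_f}{|\Psi_f|^2}=0 .
\end{equation}
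We will solve this equation outside a compact subset of $N$.

\section{Perturbing in weighted spaces}\label{sec:pert}

\subsection{Weighted H\"older spaces}

Fix $\alpha\in(0,1)$. Let $|f|_{j,p}$ be the $C^{j,\alpha}$ norm of $f$ on $\cB_p$, in the metric of $N$ multiplied by $r(p)^{-2}$. If $R(p)\geq2$, then $r$ and $R$ are comparable on $\cB_p$ to their values at $p$. In estimates for $|\cdot|_{j,p}$ they are evaluated at $p$. Let $C^{j,\alpha}_\delta$ be the Banach space of functions on $N$ with norm
\[
\|f\|_{C^{j,\alpha}_\delta}=\sup_{p\in N}\,(1+R(p))^\delta|f|_{j,p}.
\]
The main part of the linearization of $\cM$ is the operator
\[
\cL f=R^{m+2}\Delta(R^{-m-2}f).
\]
By \eqref{eq:conj},
\begin{equation}\label{eq:L}
\cL f=\Delta f-(m+2)\frac{2Vf-4f}{R^2}-(m+2)(m+4)\frac{\eta f}{R^2}.
\end{equation}

\begin{lemma}\label{lem:Q}
Write $\cM(f)=\cL f-4(m+2)\beta R^{-2}+\cQ(f)$. Then $\cQ(0)=\cO(R^{-6})$. If $R(p)\geq2$ and $r^{-2}|f|_{2,p}$, $r^{-2}|f'|_{2,p}$ are below a small constant independent of $p$, then
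\[
|\cQ(f)-\cQ(f')|_{0,p}\lesssim\bigl(R^{-4}+r^{-2}|f|_{2,p}+r^{-2}|f'|_{2,p}\bigr)\,r^{-2}|f-f'|_{2,p}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\cM(0)=-(m+2)\arctan(4\beta R^{-2})$.

For the second, let $\bar r,\bar R$ be the values of $r,R$ at the center of the ball. Dilate the ball by $\bar r^{-1}$, and put $\tilde f=f/\bar r^2$ and $\tilde\xi=\xi/\bar r$. Formulas \eqref{eq:xi} and \eqref{eq:theta} keep their form, and the second fundamental form is now bounded with all its derivatives. Let $\tilde p$ be the original position vector divided by $\bar R$, and put $\tilde\beta=\beta/\bar R^2$ and $\epsilon=\bar r/\bar R\leq2$. Then
\[
\frac{4b_f}{|\Psi_f|^2}=\frac{4\tilde\beta-4\epsilon^2\tilde f+2\epsilon\la\tilde p,\tilde\xi\ra}{|\tilde p+\epsilon J\tilde\xi|^2}.
\]
Here $\tilde p$ and $\tilde\beta$ are bounded with all derivatives, and $|\tilde p|\geq\frac12$. So $\cM(f)$ is a smooth function of the point and the $2$-jet of $\tilde f$, whose derivatives are uniformly bounded when the jet is small. By Taylor's formula, $\cM(f)-\cM(0)-\cM'(0)f$ satisfies the asserted estimate, even without the term $R^{-4}$.

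It remains to compare $\cM'(0)$ with $\cL$. Differentiating \eqref{eq:graph} and \eqref{eq:theta} gives
\[
\cM'(0)f=\Delta f-\frac{m+2}{1+16\beta^2R^{-4}}\left(\frac{2Vf-4f}{R^2}-\frac{8\beta\la p^\perp,J\nabla f\ra}{R^4}\right).
\]
By \eqref{eq:L} and Lemma \ref{lem:N}(1), the difference $\cM'(0)f-\cL f$ has the form $\cO(R^{-4}r^{-1})\cdot\nabla f+\cO(R^{-4}r^{-2})f$. This accounts for the term $R^{-4}$.
\end{proof}

\subsection{The perturbation}

\begin{proposition}\label{prop:pert}
Suppose that
\begin{enumerate}
\item there is $f_0=\cO(r^2R^{-2})$ with $\cL f_0-4(m+2)\beta R^{-2}=\cO(r^{-2}R^{-4\sigma})$;
\item there is a bounded linear map $P:C^{0,\alpha}_{3\sigma}\to C^{2,\alpha}_{2\sigma}$ such that $r^2\cL Pe=e$ outside a compact set independent of $e$.
\end{enumerate}
Then there is $h\in C^{2,\alpha}_{2\sigma}$ such that, outside a compact set, $f=f_0+h$ is smooth and $\cM(f)=0$.
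\end{proposition}

\begin{proof}
Let $h,h'$ lie in the closed unit ball of $C^{2,\alpha}_{2\sigma}$. Then $r^{-2}|f_0+h|_{2,p}\lesssim R^{-2\sigma}$, so Lemma \ref{lem:Q} applies where $R$ is large. There we put
\[
\cE(h)=r^2\bigl(\cM(f_0+h)-\cL h\bigr)=r^2\bigl(\cL f_0-4(m+2)\beta R^{-2}+\cQ(f_0+h)\bigr).
\]
The lemma gives $|\cQ(f_0)|_{0,p}\lesssim R^{-4}$. Together with (1) and the lemma again, this yields
\[
|\cE(0)|_{0,p}\lesssim R^{-4\sigma},\qquad|\cE(h)-\cE(h')|_{0,p}\lesssim R^{-4\sigma}\|h-h'\|_{C^{2,\alpha}_{2\sigma}}.
\]
The cutoff $\chi(R/T)$ is $\cO(1)$ uniformly in $T\geq1$, and is supported in $\{R\geq T\}$. Hence the map
\[
h\longmapsto-P\bigl(\chi(R/T)\,\cE(h)\bigr)
\]
has Lipschitz constant $\lesssim T^{-\sigma}$ on the unit ball, and its value at $0$ has norm $\lesssim T^{-\sigma}$. For large $T$ it is a contraction of the unit ball.

Its fixed point satisfies $r^2\cL h=-\cE(h)$, that is $\cM(f_0+h)=0$, outside a compact set. For large $R$ this equation is elliptic at $f_0+h$, since its principal symbol is close to that of $\Delta$. A $C^{2,\alpha}$ solution of a smooth elliptic equation is smooth \cite[Lemma 17.16]{GT}.
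\end{proof}

\section{Constructing the solution}\label{sec:constr}

\subsection{The approximate solution}

The quartic
\[
\varphi=t^4-\frac6n\,t^2|x|^2+\frac3{n(n+2)}\,|x|^4
\]
satisfies $\Delta_0\varphi=0$. Up to a constant factor, it is the polynomial $\varphi_2$ of \cite{Ye1}.

\begin{lemma}\label{lem:f0}
The function $f_0=\beta q$, where $q=1-R^{-4}\varphi$, satisfies condition (1) of Proposition \ref{prop:pert}.
\end{lemma}

\begin{proof}
The polynomial $R^4-\varphi$ is divisible by $|x|^2$, so $q$ and $f_0$ are $\cO(r^2R^{-2})$. The Kelvin transform $R^{-m-6}\varphi$ of $\varphi$ is also $\Delta_0$-harmonic. Thus $G=R^{-m-2}q$ satisfies
\[
\Delta_0G=\Delta_0R^{-m-2}=4(m+2)R^{-m-4}.
\]
Since $G_{\tau\tau}=\cO(R^{-m-6})$, formula \eqref{eq:radial} gives $\cL q=4(m+2)R^{-2}+\cO(R^{-4})$. By \eqref{eq:L} and $\nabla\beta=\cO(r^{\mu-1})$,
\[
\cL(\beta q)-\beta\cL q=2\la\nabla\beta,\nabla q\ra+q\Delta\beta-2(m+2)R^{-2}q\,V\beta=\cO(r^\mu R^{-2}).
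\]
Both errors are $\cO(r^{-2}R^{\mu})$, because $r\leq2R$ and $\mu\geq-1$.
\end{proof}

\subsection{Inverting the Laplacian}

We begin with a Carleman estimate. All integrals are over $N$.

\begin{lemma}\label{lem:carl}
For every $s>0$ there is $R_0\geq1$ such that all $\phi\in C_c^\infty(\{R>R_0\})$ satisfy
\[
\int r^{-2-\sigma}R^{-2s}\phi^2\lesssim\int R^{2-2s}(\Delta\phi)^2 .
\]
\end{lemma}

\begin{proof}
Put $\psi=R^{-s}\phi$, $F=R^{-s}\Delta\phi$ and $Z\psi=V\psi+\frac{m-2}2\psi$. By \eqref{eq:conj},
\begin{equation}\label{eq:F}
F=\Delta\psi+2sR^{-2}Z\psi+s^2R^{-2}\psi-s(s-2)\eta R^{-2}\psi .
\end{equation}
Define
\[
H=\int R^2F^2,\qquad I=\int R^{-2}(Z\psi)^2,\qquad K=\int\bigl(r^{-\sigma}|\nabla\psi|^2+r^{-2-\sigma}\psi^2\bigr).
\]
It suffices to prove $K\lesssim H$. The constants below do not depend on $R_0$.

\emph{Step 1.} Since $\operatorname{div}V=m$ and $VR=(1-\eta)R$, integration by parts gives, for any $a$,
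\begin{equation}\label{eq:ibp}
2\int R^{-2-a}\psi\,Z\psi=\int\bigl(a-(2+a)\eta\bigr)R^{-2-a}\psi^2 .
\end{equation}
Take $a=\sigma$, and $R_0$ so large that $(2+\sigma)\eta\leq\sigma/2$ on $\{R>R_0\}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hardy}
\int R^{-2-\sigma}\psi^2\lesssim\int R^{-2-\sigma}(Z\psi)^2\leq R_0^{-\sigma}I .
\end{equation}

\emph{Step 2.} By \eqref{eq:barrier},
\[
K\lesssim\int\bigl(r^{-\sigma}|\nabla\psi|^2-\tfrac12\psi^2\Delta r^{-\sigma}\bigr)=-\int r^{-\sigma}\psi\Delta\psi\leq K^{1/2}\Bigl(\int r^{2-\sigma}(\Delta\psi)^2\Bigr)^{1/2}.
\]
Formula \eqref{eq:F} gives $|\Delta\psi|\lesssim|F|+R^{-2}(|Z\psi|+|\psi|)$. Using $r\leq2R$ and \eqref{eq:hardy}, we obtain
\begin{equation}\label{eq:K}
K\lesssim H+\int R^{-2-\sigma}\bigl((Z\psi)^2+\psi^2\bigr)\lesssim H+R_0^{-\sigma}I .
\end{equation}

\emph{Step 3.} Since $\nabla V=\mathrm{Id}+B$, we have
\[
\int\Delta\psi\,V\psi=-\int\bigl(|\nabla\psi|^2+B(\nabla\psi,\nabla\psi)+\tfrac12V|\nabla\psi|^2\bigr),
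\]
and hence Rellich's identity $\int\Delta\psi\,Z\psi=-\int B(\nabla\psi,\nabla\psi)$. Multiply \eqref{eq:F} by $Z\psi$, integrate, and use \eqref{eq:ibp} with $a=0$:
\[
2sI=\int F\,Z\psi+\int B(\nabla\psi,\nabla\psi)+s^2\int\eta R^{-2}\psi^2+s(s-2)\int\eta R^{-2}\psi\,Z\psi .
\]
Now $|B|\lesssim r^{-\sigma}$ and $\eta R^{-2}\lesssim R^{-4}\lesssim r^{-2-\sigma}$. So the right side is $\lesssim(HI)^{1/2}+K+(KI)^{1/2}$, which gives $I\lesssim H+K$.

Inserting this in \eqref{eq:K}, we get $K\lesssim H+R_0^{-\sigma}K$. For large $R_0$ the last term is absorbed.
\end{proof}

\begin{proposition}\label{prop:P}
Condition (2) of Proposition \ref{prop:pert} holds.
\end{proposition}

\begin{proof}
Put $k=m+2+3\sigma$ and $s=k-\sigma+1-\frac m2>0$, and take $R_0$ from Lemma \ref{lem:carl}. Let $\|e\|_{C^{0,\alpha}_{3\sigma}}\leq1$, and put $g=r^{-2}R^{-m-2}e$ on $\{R>R_0\}$. Then $|g|\leq r^{-2}R^{-k}$. We will solve $\Delta\nu=g$ with $|\nu|\lesssim R^{\sigma-k}$.

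\emph{Existence.} Summing \eqref{eq:vol} over dyadic shells,
\[
\int_{\{R>R_0\}}r^{2+\sigma}R^{2s}g^2\leq\int_{\{R>1\}}r^{\sigma-2}R^{2s-2k}\lesssim\sum_{j\geq0}2^{-j\sigma}\lesssim1 .
\]
By Cauchy--Schwarz and Lemma \ref{lem:carl}, $|\int g\phi|\lesssim\|R^{1-s}\Delta\phi\|_{L^2}$ for all $\phi\in C_c^\infty(\{R>R_0\})$. So $R^{1-s}\Delta\phi\mapsto\int g\phi$ is a well-defined bounded functional on a subspace of $L^2(\{R>R_0\})$. It is represented by a unique element of the closure of that subspace, which we write as $R^{s-1}\nu$. Then $\nu$ depends linearly on $e$, and
\begin{equation}\label{eq:nu}
\Delta\nu=g\ \text{ weakly on }\{R>R_0\},\qquad\int_{\{R>R_0\}}R^{2s-2}\nu^2\lesssim1 .
\end{equation}
By interior regularity, $\nu$ is locally $C^{2,\alpha}$.

\emph{Pointwise bound.} Let $S=R(p)\geq4R_0$. On $N\cap B_{S/2}(p)$ we have $R\geq S/2$ and $r\leq3S$, so $|g|\lesssim S^{\sigma-k}r^{-2-\sigma}$. Let $\Lambda$ be a large fixed multiple of $S^{\sigma-k}$. Since $\Delta(\nu^2+\Lambda^2)^{1/2}\geq-|g|$, inequality \eqref{eq:barrier} shows that the positive function
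\[
v=(\nu^2+\Lambda^2)^{1/2}+\Lambda(1-r^{-\sigma})
\]
is subharmonic on this set. By \eqref{eq:mvi}, \eqref{eq:vol} and \eqref{eq:nu},
\[
|\nu(p)|\lesssim S^{-m}\int_{N\cap B_{S/2}(p)}(|\nu|+2\Lambda)\lesssim S^{1-s-m/2}+\Lambda\lesssim S^{\sigma-k}.
\]

The interior Schauder estimate at scale $r(p)$ now gives $|\nu|_{2,p}\lesssim R^{\sigma-k}=R^{-m-2-2\sigma}$ when $R(p)\geq8R_0$. Therefore
\[
Pe=\chi\bigl(R/(16R_0)\bigr)\,R^{m+2}\nu
\]
defines a bounded linear map into $C^{2,\alpha}_{2\sigma}$, and $r^2\cL Pe=e$ on $\{R>32R_0\}$.
\end{proof}

\subsection{Return to the origin}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:f0} and Propositions \ref{prop:pert} and \ref{prop:P}, equation \eqref{eq:main} has a smooth solution $f$ on some region $\{R>T\}$, with $|f|_{2,p}\lesssim r^2R^{-2}+R^{-2\sigma}$. We enlarge $T$ as needed. By Lemmas \ref{lem:graph} and \ref{lem:inv},
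\[
\widehat\Psi=\frac{\Psi_f}{|\Psi_f|^2+4ib_f}
\]
is a special Lagrangian immersion of $\{R>T\}$.

Let $\iota(z)=z/|z|^2$ be the Euclidean inversion. Then
\[
\widehat\Psi(p)=\iota\bigl(p+E(p)\bigr),\qquad E=J\xi-4b_f\frac{J\Psi_f}{|\Psi_f|^2}.
\]
The bound on $f$ gives $|f|\lesssim1$ and $|\nabla f|+|\nabla^2f|\lesssim R^{-2\sigma}$. Hence $|\xi|+|D\xi|\lesssim R^{-2\sigma}$ by \eqref{eq:xi}, and $|b_f|+|db_f|\lesssim R^{1-2\sigma}$ by \eqref{eq:graph}. Therefore
\begin{equation}\label{eq:E}
|E|+|DE|\lesssim R^{-2\sigma}.
\end{equation}
In particular we may assume $|E|<c_0/2$. Choose $\rho_0^{-1}>T+2$, and put
\[
N'=\{p:\ R>T,\ |p+E(p)|>\rho_0^{-1}\},\qquad Y=\{0\}\cup\widehat\Psi(N').
\]

\emph{Embeddedness.} Suppose that $p+E(p)=p'+E(p')$ with $p,p'\in N'$. Then $p'\in\cB_p$, so the two points are joined in $N\cap\{R>T\}$ by a path of length at most $2|p-p'|$. Thus $|p-p'|\leq2\sup|DE|\,|p-p'|$, which forces $p=p'$ when $T$ is large. Since $E$ is bounded, $\widehat\Psi:N'\to B_{\rho_0}\setminus\{0\}$ is proper. So it is an embedding, and $Y$ is closed in $B_{\rho_0}$.

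\emph{Connectedness.} Let $S=\rho_0^{-1}+1$, and fix $x_0\in L$ with $|x_0|>S$. Any point of $\{R>S\}$ can be joined within this set to the line $\{x_0\}\times\R$: first increase $|t|$ beyond $S$, then move in the connected manifold $L$. So $\{R>S\}$ is a connected subset of $N'$. By \eqref{eq:E}, both $V(R^2)$ and $V(|p+E|^2)$ are at least $R^2$ when $T$ is large. The flow of $V$ therefore carries each point of $N'$ into $\{R>S\}$ without leaving $N'$. Hence $Y\setminus\{0\}$ is connected.

\emph{Tangent cone.} We have $\rho^{-1}\widehat\Psi=\iota\bigl(\rho(p+E)\bigr)$. As $\rho\to0$, the dilations $\rho N$ converge to $C\times\R$ with multiplicity one, smoothly away from the axis $\{0\}\times\R$. By \eqref{eq:E}, the images of the maps $\rho(p+E)$ do the same in $C^1$. Since $\iota$ preserves both $C\times\R$ and its axis away from $0$, it follows that $\rho^{-1}Y\to C\times\R$ in $C^1$, with multiplicity one, on compact sets disjoint from the axis.

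No volume accumulates on the axis. In a fixed annulus about $0$, the part of $\rho^{-1}Y$ within distance $\epsilon$ of the axis has volume at most a constant times $(\epsilon+\rho)^n$, by \eqref{eq:E} and the volume growth of $L$. Also $|D\widehat\Psi|\lesssim R^{-2}$, so \eqref{eq:vol} gives $\operatorname{Vol}(\rho^{-1}Y\cap B_\epsilon)\lesssim\epsilon^m$. Thus $\rho^{-1}Y\to C\times\R$ as varifolds when $\rho\to0$, without passing to a subsequence. The convergence also holds as currents, since both sides are oriented by $\operatorname{Re}\Omega$.
\end{proof}

\begin{remark}
The same proof gives an isolated singularity with tangent cone $C\times\R^d$ in $\C^{n+d}$, for every $d\geq1$. One takes $N=L\times\R^d$ and $m=n+d$. The only formula that changes is the harmonic quartic, which becomes
\[
\varphi=|t|^4-\frac{2(d+2)}n\,|t|^2|x|^2+\frac{d(d+2)}{n(n+2)}\,|x|^4 .
\]
\end{remark}

\end{document}
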